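\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\mathbf p}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sI}{\mathscr I}
\newcommand{\bV}{\mathbb V}
\newcommand{\nin}[1]{\|#1\|_{\mathrm{in}}}
\newcommand{\vel}{|\dot{\mathbf p}|_*}

\begin{document}
\title[Stability of bilayer manifolds]{Stability of Amphiphilic Bilayer Manifolds up to the Boundary: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
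Chen and Promislow showed that solutions of the mass-preserving $L^2$-gradient flow of the strongly functionalized Cahn--Hilliard energy that start within $\eps^{5/2}$ of a manifold of bilayers stay within $O(\eps^{5/2})$ of it until the projected interface reaches the boundary of its parameter domain. We give a short, self-contained proof. The linearization is a square $\cL^2$ up to a multiplier of order $\eps$. One scalar differential inequality controls $\cL$ applied to the perturbation, and a second controls the pearling amplitude. The dependence on the spectral cut-off improves from $\rho^{-2}$ to $\rho^{-1}$. We make explicit two hypotheses on the base point that the original proof uses but its statement omits.
\end{abstract}
\maketitle

\section{Introduction}

The functionalized Cahn--Hilliard (FCH) energy \cite{GHPY} describes amphiphilic molecules dispersed in a solvent. In the strong scaling, on the periodic square $\Omega=[-L,L]^2$, it is
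\[
\mathcal F(u)=\int_\Omega \frac{\eps}{2}\Big(\Delta u-\frac{W'(u)}{\eps^2}\Big)^2-\frac{\eta_1}{2}|\nabla u|^2-\frac{\eta_2}{\eps^2}W(u)\,dx .
\]
Here $\eps\ll1$, and $W$ is a smooth double well with minima $b_-<b_+$, $W(b_-)=0>W(b_+)$ and $\omega:=W''(b_-)>0$. With $\eta_d=\eta_1-\eta_2$ and $G(u)=-\eps^2\Delta u+W'(u)$, the chemical potential is
\begin{equation}\label{F}
F(u)=\big(-\eps^2\Delta+W''(u)-\eps\eta_1\big)G(u)+\eps\eta_dW'(u).
\end{equation}
Writing $\Pi_0$ for subtraction of the mean, we study the flow
\begin{equation}\label{flow}
\p_tu=-\Pi_0F(u).
\end{equation}

Chen and Promislow \cite{CP} built a manifold of approximate equilibria $\Phi_\bp$ of \eqref{flow}, each a bilayer of width $\eps$ around a curve $\Gamma_\bp$. Its dimension is of order $\rho^{1/4}/\eps$, where $\rho$ is a small spectral cut-off. Their main result \cite[Theorem 5.13]{CP} says that an orbit starting $\eps^{5/2}$-close to the manifold stays $C\rho^{-2}\eps^{5/2}$-close while its projected parameters remain in a prescribed domain. It is the basis of their analysis of curve lengthening in \cite{CP2}. The difficulty is that the pearling modes, which modulate the thickness of the bilayer, are damped only at rate $\eps$, while the residual already has size $\eps^{5/2}$.

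The proof in \cite{CP}, the only one we know of, refines the spectral theory of \cite{DHPW,HP,KP}. It corrects the slow spaces to make them invariant to second order, computes the matrix of the linearization on them, and bounds the couplings through a gap in wave numbers. It then imports a coercivity theorem from \cite{HP} and closes a system of estimates for the fast modes, the pearling modes and their time derivatives.

We replace these steps by three estimates. Write the linearization as $\cL^2+\eps R$, where $\cL$ is a Schr\"odinger operator and $R$ is a bounded function. Let $v$ be the perturbation, $M$ the supremum in time of its scaled $H^2$ norm, and $q$ its pearling component. Up to negligible terms,
\begin{gather*}
\|\cL v\|^2\lesssim\eps^{5/2}M,\qquad \|v-q\|\lesssim\eps^{5/2}+\rho^{-1/2}\|\cL v\|,\\
\|q\|\lesssim\eps^{5/2}+\sup_t\big(\|\cL v\|+\|v-q\|\big).
\end{gather*}
The first needs no spectral information. The second is separation of variables. The third tolerates a coupling of order $\eps$, the same order as the damping, so no corrected slow space is needed. Together they give $M^2\lesssim\eps^5+\rho^{-1}\eps^{5/2}M$, that is, $M\lesssim\rho^{-1}\eps^{5/2}$. The second-order term of the profile and the corrections to the slow spaces appear below only because they are part of the statement in \cite{CP}.

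Several ingredients are borrowed. The manifold, the factorization $\cL^2+\eps R$, and the use of parity and of the high pearling wave number to reduce the forcing come from \cite{CP}; see also \cite{HP}. The pearling coefficient is that of \cite{DHPW,KP}. Localization near the interface follows \cite{Chen,dMS,HP}, and modulation along a slow manifold is classical \cite{CaPe,GP}. The first estimate uses Nash's device of bounding a dissipation from below by interpolation \cite{Nash}; see \cite{OSW} for its use in Cahn--Hilliard flows. What we add is this arrangement of the estimates. No estimate from these works is assumed.

Our theorem lists two hypotheses that the printed statement in \cite{CP} does not, although its proof uses both. Condition \eqref{P} asks for pearling stability at the actual bulk density. It follows from the mass restriction imposed in \cite[Lemma 5.10]{CP}. Condition \eqref{T} is a transversality condition, which \cite{CP} obtains from an identity valid for circles. It holds for all convex curves, and the projection lemma of \cite{CP} is false when its determinant vanishes. A small change of parameterization removes it for every curve. Remarks \ref{remP} and \ref{remT} give the details.

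Section \ref{s2} describes the interfaces and Section \ref{s3} the bilayer manifold. Section \ref{s4} contains the linear estimates. Section \ref{s5} proves the two differential inequalities and ends with the main result, Theorem \ref{main}. The Appendix treats the variation of the interface and the projection.

\subsection{Notation}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and inner product, and
\[
\nin v=\|v\|+\eps^2\|v\|_{H^2}\sim\|v\|+\|\eps^2\Delta v\|.
\]
The Sobolev inequalities in the variable $x/\eps$ give
\begin{equation}\label{sob}
\|v\|_\infty\lesssim\eps^{-1}\nin v,\qquad \|\eps\nabla v\|_{L^4}^2\lesssim\eps^{-1}\nin v^2 .
\end{equation}
Constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend on the equation, on the fixed ingredients of the construction, and on the numbers $K_0,\ell_0,\tau,\mu$ introduced below. They do not depend on the small parameters $\delta,\rho,\eps$, and $\eps$ is taken small in terms of $\delta$ and $\rho$.

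\section{Coordinates and interfaces}\label{s2}

\subsection{Local coordinates}
Let $\gamma$ be a closed curve with arc length $s$, unit tangent $\bt$, outer normal $\bn$ and curvature $\kappa$, so that $\bt_s=\kappa\bn$. In an embedded tube $|\eps z|<2\ell$ write $x=\gamma+\eps z\bn$. We take $\ell$ so small that $J:=1-\eps z\kappa\ge\frac12$. Then $dx=\eps J\,ds\,dz$ and
\begin{equation}\label{lap}
\eps^2\Delta=\p_z^2-\frac{\eps\kappa}{J}\,\p_z+\frac{1}{J^2}(\eps\p_s)^2+\frac{\eps z\,(\eps\kappa_s)}{J^3}\,\eps\p_s .
\end{equation}
Fix a smooth cut-off $\chi_1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\chi=\chi_1(\eps|z|/\ell)$. A profile $f$ that converges exponentially to a constant $f^\infty$ as $|z|\to\infty$ is identified with its \emph{dressing} $f^\infty+\chi(f-f^\infty)$, a function on $\Omega$.

\subsection{The family of interfaces}
Fix an integer $m\ge0$; the setting of \cite{CP} is $m=0$. Let $\Gamma_0$ be a smooth closed curve with unit-speed parameterization $\gamma_0$ on $\sI=\mathbb R/|\Gamma_0|\mathbb Z$. Assume that $\|\gamma_0\|_{W^{4+m,\infty}}\le K_0$ and that $\Gamma_0$ has an embedded tube of radius $\ell_0$ in $\Omega$. With $R_0=|\Gamma_0|/2\pi$ and $y\in\sI$, let
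\[
\Theta_0=|\Gamma_0|^{-1/2},\qquad \Theta_{2k-1}=\Theta_0\cos\frac{ky}{R_0},\qquad\Theta_{2k}=\Theta_0\sin\frac{ky}{R_0},
\]
and let $\beta_0=0$, $\beta_{2k-1}=\beta_{2k}=k$. Let $N_1$ be the number of $j$ with $(\eps\beta_j/R_0)^4\le\rho$. Let $E_1$ be the span of $\Theta_0,\dots,\Theta_{N_1-1}$, and let $P_1$ be the orthogonal projection of $L^2(\sI,dy)$ onto $E_1$.

For $\bp=(p_0,p_1,p_2,\hat\bp)\in\mathbb R^{N_1}$ put $\|\hat\bp\|_{\bV_k^r}^r=\sum_{j\ge3}\beta_j^{kr}|p_j|^r$ and $\bV_k=\bV_k^1$, and define
\[
\cO_{n,\delta}=\big\{\bp:\ |p_0|+\|\hat\bp\|_{\bV_1}<n\delta,\quad \|\hat\bp\|_{\bV_2}+\eps\|\hat\bp\|_{\bV_4^2}<n\big\}.
\]
From now on $\bp\in\cO_{3,\delta}$. Primes on functions of $y$ denote $\p_y$.

\begin{defn}
Let $h=\sum_{j\ge3}p_j\Theta_j$, and let the function $\xi(y)$ and the number $A$ solve
\begin{equation}\label{xi}
\xi'=\frac{\sqrt{A^2-h'^2}}{1-\kappa_0(\xi)h},\qquad \xi(0)=0,\qquad \xi(|\Gamma_0|)=|\Gamma_0| .
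\end{equation}
The interface $\Gamma_\bp$ is parameterized by $\gamma=\lambda\bar\gamma+\bb$, where
\[
\bar\gamma=\gamma_0(\xi)+h\,\bn_0(\xi),\qquad\lambda=(1+p_0)/A,\qquad \bb=\Theta_0(p_1,p_2).
\]
\end{defn}

Equation \eqref{xi} says that $|\bar\gamma'|=A$, so $s=(1+p_0)y$ is arc length on $\Gamma_\bp$. This is \cite[Definition 2.6]{CP} with $y$ in place of $\xi$ as the independent variable.

\begin{lemma}\label{geom}
Problem \eqref{xi} has a unique solution with $A\in[\frac12,2]$, and it is smooth in $\bp$. The curves $\Gamma_\bp$ have embedded tubes of a common radius $2\ell$, and
\begin{equation}\label{kap}
\|(\eps\p_y)^i\kappa\|_\infty\lesssim1\quad(i\le m+2),\qquad \|\kappa''\|+\|\kappa'\|_{L^4}^2\lesssim\eps^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
We have $\|h\|_{C^1}\lesssim\delta$ and $\|h''''\|\lesssim\eps^{-1}$. Since $\eps\beta_j\lesssim1$, also $\|(\eps\p_y)^ih''\|_\infty\lesssim1$ for each $i$. The right side of \eqref{xi} is $A+O(\delta)$, with derivative $1+O(\delta)$ in $A$ and $O(\delta)$ in $\xi$. Hence $\xi(|\Gamma_0|)$ increases with $A$ at a rate $\sim1$, and equals $|\Gamma_0|$ for exactly one $A=1+O(\delta)$. With $\sin\alpha=h'/A$ we find
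\[
\bt=\cos\alpha\,\bt_0(\xi)+\sin\alpha\,\bn_0(\xi),\qquad (1+p_0)\kappa=\kappa_0(\xi)\xi'+\frac{h''}{\sqrt{A^2-h'^2}} .
\]
So $\gamma-\bb$ has bounded curvature and is $O(\delta)$-close to $\gamma_0$ in $C^1$, which gives the tube. Differentiating the formula for $\kappa$ and using \eqref{xi} gives the first bound, and also $|\kappa''|\lesssim1+|h'''|+|h''''|$. Finally $\|\kappa'\|_{L^4}^2\le3\|\kappa\|_\infty\|\kappa''\|$ by integration by parts.
\end{proof}

A dot denotes the derivative in a direction $\dot\bp$. It is taken at fixed $y$ for functions on $\sI$ and at fixed $x$ for functions on $\Omega$. Write $\dot\gamma=V\bn+U\gamma'$. The transversality condition is
\begin{equation}\label{T}
\Big|\det\int_\sI\bn_0\otimes(\Theta_1,\Theta_2)\,dy\Big|\ge\tau>0. \tag{T}
\end{equation}
The next lemma is proved in the Appendix.

\begin{lemma}\label{var}
For each $\bp$ there is a norm $|\cdot|_*$ on $\mathbb R^{N_1}$ such that:
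\begin{enumerate}
\item[(a)] $|\dot p_0|+\|(\eps\p_y)^iV\|\lesssim\vel$ for $i\le m+2$, and $\|(\eps\p_y)^i(V,U)\|_\infty\lesssim\eps^{-1/2}\vel$ for $i\le m+1$;
\item[(b)] $|\dot\bp|\lesssim\eps^{-1/2}\vel$, $\ \|\dot{\hat\bp}\|_{\bV_2}\lesssim\eps^{-5/2}\vel$, and $\eps\|\dot{\hat\bp}\|_{\bV_4^2}\lesssim\rho\,\eps^{-3}\vel$;
\item[(c)] if \eqref{T} holds, then $\vel\lesssim\|P_1V\|$.
\end{enumerate}
\end{lemma}

A \emph{symbol} is a function on $\Omega$ that is supported in the tube and has the form $g(z,\kappa,\eps\kappa',\dots,\eps^m\kappa^{(m)})$, where $g$ is smooth and each of its derivatives is $O(e^{-\nu|z|})$ for some $\nu>0$, uniformly in $\eps$. It may also depend smoothly on bounded parameters. We write $g(z)$ or $g(z,\kappa)$ when the other arguments are absent. A term in which a derivative falls on $\chi$ is a symbol times an arbitrarily high power of $\eps$. By \eqref{lap} and \eqref{kap}, every symbol satisfies $\nin g\lesssim\eps^{1/2}$.

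\begin{cor}\label{symb}
At fixed $x$ we have $\dot z=-V/\eps$ and $|\dot y|\lesssim\eps^{-1/2}(1+|z|)\vel$. With its parameters held fixed, a symbol satisfies $\|\dot g\|\lesssim\eps^{-3/2}\vel$. If $g=g(z)$, then $\dot g=-\eps^{-1}Vg_z$ and $\|\dot g\|\lesssim\eps^{-1/2}\vel$.
\end{cor}
\begin{proof}
Differentiating $x=\gamma+\eps z\bn$ and the Frenet equations gives
\[
\eps\dot z=-V,\qquad \dot y=-U+\frac{\eps zV_s}{(1+p_0)J},\qquad\dot\kappa=V_{ss}+\kappa^2V+U\kappa' .
\]
Thus $\|(\eps\p_y)^i\dot\kappa\|\lesssim\eps^{-2}\vel$ for $i\le m$. Passing from fixed $y$ to fixed $x$ adds $\dot y\,\eps^i\kappa^{(i+1)}=O(\eps^{-3/2}(1+|z|)\vel)$. Now apply the chain rule; the volume element contributes a factor $\eps^{1/2}$.
\end{proof}

\section{Bilayer profiles and the bilayer manifold}\label{s3}

Let $\phi_0$ be the even solution of $\phi_0''=W'(\phi_0)$ homoclinic to $b_-$, and let $L_0=-\p_z^2+W''(\phi_0)$. By Sturm--Liouville theory, $L_0$ has simple eigenvalues $\lambda_0<0$ and $\lambda_1=0$, and the rest of its spectrum is bounded below by a positive constant. The normalized eigenfunctions are $\psi_0$, which is even, and $\psi_1=\phi_0'/\|\phi_0'\|$, which is odd. Inverting $L_0$ on bounded even functions, set
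\[
\phi_1=\sigma L_0^{-2}1+\tfrac12\eta_dL_0^{-1}(z\phi_0'),\qquad \phi_1^\infty=\sigma/\omega^2 .
\]
Since $L_0(z\phi_0')=-2\phi_0''$, we have
\begin{equation}\label{phi1}
L_0^2\phi_1+\eta_dW'(\phi_0)=\sigma .
\end{equation}
The bilayer of \cite[Section 3]{CP} is the dressing $\Phi_\bp=\phi_0+\eps\phi_1+\eps^2\phi_2$ around $\Gamma_\bp$. There $\phi_2$ is a quadratic polynomial in $\kappa$ whose coefficients are smooth in $(z,\sigma)$, and it converges exponentially to a constant $\phi_2^\infty(\sigma)$. We allow any such $\phi_2$. Put $g_i=\chi(\phi_i-\phi_i^\infty)$ for $i=0,1,2$; these are symbols.

The bulk density $\sigma=\sigma(\bp)$ is determined by $\int_\Omega(\Phi_\bp-b_-)\,dx=\eps M_0$. As $g_0$ and $g_1$ are even, this equation reads
\begin{equation}\label{mass}
M_0=(1+p_0)|\Gamma_0|\int_{\mathbb R}(g_0+\eps g_1)\,dz+|\Omega|\Big(\frac{\sigma}{\omega^2}+\eps\phi_2^\infty\Big)+\eps\int_\Omega g_2\,dx .
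\end{equation}
Let $m_0=\int_{\mathbb R}(\phi_0-b_-)\,dz$ and $\sigma_0=\omega^2(M_0-m_0|\Gamma_0|)/|\Omega|$, and assume $|\sigma_0|\le K_0$. The $\sigma$-derivative of the right side of \eqref{mass} is $|\Omega|\omega^{-2}+O(\eps)$. So there is a unique solution near $\sigma_0$, it is smooth in $\bp$, and $\sigma=\sigma_0+O(\delta)$. The bilayer manifold consists of the resulting functions $\Phi_\bp$. The pearling condition is
\begin{equation}\label{P}
\sigma_0S_1+\eta_d\lambda_0\ge\mu>0,\qquad S_1:=\int_{\mathbb R}W'''(\phi_0)(L_0^{-1}1)\psi_0^2\,dz. \tag{P}
\end{equation}

We linearize about the simpler profile
\[
\Psi=\Psi_\bp:=\Phi_\bp-\eps^2\Pi_0g_2=\phi_0+\eps\phi_1+\eps^2c ,
\]
where $c$ is bounded and constant in space. It has the same mass as $\Phi_\bp$, it depends on $x$ only through $z$, and
\begin{equation}\label{PhiPsi}
\nin{\Phi_\bp-\Psi_\bp}\lesssim\eps^{5/2}.
\end{equation}

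\begin{lemma}\label{Phidot}
We have $|\dot\sigma|+\nin{\dot\Psi}\lesssim\eps^{-1/2}\vel$. Both $\dot\Phi$ and $\dot\Psi$ equal $-\eps^{-1}V\chi\phi_0'$ up to an $L^2$ error $O(\eps^{1/2}\vel)$.
\end{lemma}
\begin{proof}
Differentiating \eqref{mass} and using Corollary \ref{symb} gives $|\dot\sigma|\lesssim|\dot p_0|+\eps\cdot\eps^{-3/2}\vel$. By the same corollary, the variations of $\eps g_1$ and $\eps^2g_2$ are $O(\eps^{1/2}\vel)$, as is the contribution of $\dot\sigma$. What remains is $\dot g_0=-\eps^{-1}V\p_zg_0$. Finally, $\eps^2\Delta\Psi=\p_z^2g_0+\eps g(z,\kappa)$ for a symbol $g$ with parameter $\sigma$, so $\|\eps^2\Delta\dot\Psi\|\lesssim\eps^{-1/2}\vel$.
\end{proof}

\begin{lemma}\label{res}
There are a spatial constant $c_F$ and a symbol $g(z,\kappa)$ such that, in $L^2$,
\begin{equation}\label{resexp}
F(\Psi)=c_F-\eps^3\kappa_{ss}\chi\phi_0'+\eps^2g(z,\kappa)+O(\eps^{7/2}).
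\end{equation}
In particular $\|\Pi_0F(\Psi)\|\lesssim\eps^{5/2}$.
\end{lemma}
\begin{proof}
By \eqref{lap} and Taylor's formula,
\begin{equation}\label{Gexp}
G(\Psi)=\eps(L_0\phi_1+\kappa\phi_0')+\eps^2\big(\tilde c+\tilde g(z,\kappa)\big),
\end{equation}
with a bounded constant $\tilde c$ and a symbol $\tilde g$. Insert this into \eqref{F}. By \eqref{phi1} and $L_0\phi_0'=0$, the terms without $s$-derivatives add up to $\eps\sigma$ plus $\eps^2$ times a constant and a symbol in $(z,\kappa)$. The last two terms of \eqref{lap} contribute
\[
-\eps^3\kappa_{ss}\chi\phi_0'+O\big(\eps^4e^{-\nu|z|}(|\kappa''|+|\kappa'|^2)\big).
\]
By \eqref{kap}, these two terms have $L^2$ norms $O(\eps^{5/2})$ and $O(\eps^{7/2})$.
\end{proof}

\section{Slow spaces and coercivity}\label{s4}

Linearizing \eqref{F} and completing the square, we write
\begin{equation}\label{lin}
F(\Psi+v)=F(\Psi)+\cL^2v+\eps Rv+N(v),
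\end{equation}
where
\[
\cL=-\eps^2\Delta+W''(\Psi)-\frac{\eps\eta_1}{2},\qquad R=\frac{W'''(\Psi)G(\Psi)}{\eps}+\eta_dW''(\Psi)-\frac{\eps\eta_1^2}{4}.
\]
By \eqref{Gexp}, $R$ is bounded. Clearly $\nin v\sim\|\cL v\|+\|v\|$. The nonlinear terms of $F(u)$ are smooth functions of $u$ multiplied by $1$, $|\eps\nabla u|^2$ or $\eps^2\Delta u$. Hence $|N(v)|\lesssim v^2+|\eps\nabla v|^2+|v||\eps^2\Delta v|$ when $|v|\le1$, and \eqref{sob} gives
\begin{equation}\label{N}
\|N(v)\|\lesssim\eps^{-1}\nin v^2\qquad\text{if }\nin v\le\eps^2 .
\end{equation}
By \eqref{lap} and \eqref{kap}, in the tube $\cL$ differs from
\[
\cL_0:=L_0-\eps^2\p_s^2
\]
by a second-order operator in $\p_z$ and $\eps\p_s$ with coefficients $O(\eps(1+|z|))$.

\subsection{Pearling and meander amplitudes}
Let $E_0$ be the span of the $\Theta_j$ with $\frac12|\lambda_0|\le(\eps\beta_j/R_0)^2\le2|\lambda_0|$, and let $P_0$ be the orthogonal projection onto $E_0$. Neither $E_0$ nor $E_1$ depends on $\bp$. Both have dimension $O(\eps^{-1})$, and $\eps\p_y$ and $D_k:=\lambda_k-\eps^2\p_s^2$ are bounded operators on $E_k$. For $k=0,1$ define $I_k:L^2(\sI)\to L^2(\Omega)$ by
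\[
I_kf=c_k\,\chi\psi_k(z)f(y),\qquad c_k^{-1}=\sqrt{\eps(1+p_0)}\,\|\chi\psi_k\|_{L^2(\mathbb R)} .
\]

\begin{lemma}\label{Ik}
Each $I_k$ is an isometry, and $\|I_0^*I_1\|\lesssim\eps$. For $a\in E_k$ we have $\nin{I_ka}\lesssim\|a\|$ and
\begin{equation}\label{inter}
\|\cL I_ka-I_kD_ka\|\lesssim\eps\|a\|,\qquad\|\dot I_ka\|\lesssim\eps^{-3/2}\vel\|a\| .
\end{equation}
\end{lemma}
\begin{proof}
Recall that $J=1-\eps z\kappa$. By parity, the term $\eps z\kappa$ drops out of $\|I_kf\|^2$, and the term $1$ drops out of $\langle I_0f,I_1\tilde f\rangle$. The bound on $\nin{I_ka}$ follows from \eqref{lap}. The first bound in \eqref{inter} follows from $\cL_0(\psi_ka)=\psi_kD_ka$ and the decay of $\psi_k$. The second follows from the chain rule, since $|\dot z|+\eps^{-1}|\dot y|\lesssim\eps^{-3/2}(1+|z|)\vel$ and $|\dot p_0|\lesssim\vel$.
\end{proof}

\begin{lemma}\label{pearl}
Assume \eqref{P}. For $a\in E_0$ and $q=I_0a$,
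\begin{gather*}
\int_\Omega q\,dx=0,\qquad\langle Rq,q\rangle\ge\frac\mu2\|a\|^2,\\
|\langle F(\Psi),q\rangle|\lesssim\eps^{7/2}\|a\|,\qquad|\langle\dot\Psi,q\rangle|\lesssim\eps^{1/2}\vel\|a\| .
\end{gather*}
\end{lemma}
\begin{proof}
The first identity holds because $\psi_0$ is even and $\int a\,dy=0$.

By \eqref{Gexp}, $R=W'''(\phi_0)(L_0\phi_1+\kappa\phi_0')+\eta_dW''(\phi_0)+O(\eps)$ uniformly, and the term containing $\kappa$ is odd in $z$. Testing $L_0\psi_0=\lambda_0\psi_0$ with $\psi_0$ and with $z\psi_0'$ gives
\[
\int W''(\phi_0)\psi_0^2=\lambda_0-\|\psi_0'\|^2,\qquad\int zW'''(\phi_0)\phi_0'\psi_0^2=2\|\psi_0'\|^2 .
\]
As $L_0\phi_1=\sigma L_0^{-1}1+\frac12\eta_dz\phi_0'$, we get $\langle Rq,q\rangle=(\sigma S_1+\eta_d\lambda_0+O(\eps))\|a\|^2$. Now use $\sigma=\sigma_0+O(\delta)$ and \eqref{P}.

Next pair \eqref{resexp} with $q$. The constant contributes nothing. The second term is $I_1$ applied to a function of norm $O(\eps^{5/2})$, so it contributes $O(\eps^{7/2}\|a\|)$ by Lemma \ref{Ik}. Integrating the third term in $z$ gives $\eps^{5/2}\int H(\kappa)a\,dy$, where $H$ has bounded derivatives. Wave numbers in $E_0$ are of order $\eps^{-1}$, so \eqref{kap} yields
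\[
\|P_0H(\kappa)\|\lesssim\eps^2\|(H\circ\kappa)''\|\lesssim\eps^2\big(\|\kappa''\|+\|\kappa'\|_{L^4}^2\big)\lesssim\eps .
\]
The last bound of the lemma follows from Lemma \ref{Phidot} and $\|I_0^*I_1\|\lesssim\eps$.
\end{proof}

\subsection{The modified slow spaces}
The decomposition in \cite{CP} is defined by spaces $\cZ_*^0$ and $\cZ_*^1$, with sum $\cZ_*$. Up to a constant factor, the basis of $\cZ_*^k$ given in \cite[Lemma 4.6]{CP} has the form
\begin{equation}\label{Z}
Z_k\Theta_j:=I_k\Theta_j+\eps^{1/2}\big(\varphi_{1,j}\Theta_j+\varphi_{2,j}\,\eps\Theta_j'\big).
\end{equation}
The index $j$ runs over $j<N_1$ for $k=1$, and over the $j$ with $(\lambda_0+\eps^2\beta_j^2(1+p_0)^{-2}R_0^{-2})^2\le\rho$ for $k=0$; in both cases $\Theta_j\in E_k$. The correctors $\varphi_{i,j}$ are symbols with parameters $\sigma,p_0$ and with bounds uniform in $j$. We allow any such correctors, including zero. In \cite{CP} they are written as functions of $z$ and the curvature, which is the case $m=0$. Taking $m>0$ also covers correctors that retain scaled derivatives of the curvature. We extend $Z_k$ linearly.

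\begin{lemma}\label{Zk}
We have $\nin{(Z_k-I_k)a}\lesssim\eps^{1/2}\|a\|$ and $\|\dot Z_1\|\lesssim\eps^{-3/2}\vel$. For $v\in H^4$,
\begin{equation}\label{ZL}
\|Z_1^*\cL^2v\|\lesssim\|Z_1^*v\|+\eps^{1/2}\nin v .
\end{equation}
The orthogonal projections onto $\cZ_*^0$ and $\cZ_*$ are bounded from $\|\cdot\|$ to $\nin\cdot$.
\end{lemma}
\begin{proof}
Each correction in \eqref{Z} has $\nin\cdot$ norm $O(\eps)$. By Corollary \ref{symb} and the bounds on $\dot\sigma$ and $\dot p_0$, its variation has $L^2$ norm $O(\eps^{-1}\vel)$. Summing over $O(\eps^{-1})$ indices with Cauchy--Schwarz, and using \eqref{inter}, gives the first two bounds. Hence $\cL Z_1=Z_1D_1+O(\eps^{1/2})$ on $E_1$, and by duality $Z_1^*\cL=D_1Z_1^*+O(\eps^{1/2})$ in $L^2$ operator norm. Applying this twice gives \eqref{ZL}. Finally, Lemma \ref{Ik} and the first bound give $\nin{Z_0a+Z_1b}\lesssim\|a\|+\|b\|\lesssim\|Z_0a+Z_1b\|$.
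\end{proof}

\subsection{Coercivity}

\begin{thm}\label{coer}
For $v\in H^2$ and $a=P_0I_0^*v$,
\[
\|v-I_0a\|\lesssim\rho^{-1/2}\big(\|\cL v\|+\eps^{1/2}\nin v\big)+\|Z_1^*v\| .
\]
\end{thm}
\begin{proof}
Let $e=\|\cL v\|+\eps^{1/2}\nin v$. Put $v_1=\chi_1(\eps^{1/2}|z|)v$ and $v_2=v-v_1$. The commutator of $\cL$ with this cut-off is $O(\eps^{1/2}\nin v)$, so $\|\cL v_i\|\lesssim e$. On the support of $v_2$ the potential of $\cL$ is at least $\omega/2$. Hence $\frac\omega2\|v_2\|^2\le\langle\cL v_2,v_2\rangle$, and $\|v_2\|\lesssim e$.

On the support of $v_1$ the coefficients of $\cL-\cL_0$ are $O(\eps^{1/2})$, so $\|\cL_0v_1\|\lesssim e$. Regard $v_1$ as a function on the cylinder $\sI\times\mathbb R$, with the equivalent measure $\eps\,ds\,dz$. There $\cL_0$ separates, and it leaves $\psi_0E_0\oplus\psi_1E_1$ invariant. On the orthogonal complement its spectrum has three parts. The values $\lambda_0+(\eps\beta_j/(1+p_0)R_0)^2$ with $\Theta_j\notin E_0$ have modulus at least $|\lambda_0|/4$. The values $(\eps\beta_j/(1+p_0)R_0)^2$ with $j\ge N_1$ are $\gtrsim\rho^{1/2}$. The rest is bounded below by a positive constant. So $v_1$ is within $O(\rho^{-1/2}e)$ of its projection onto $\psi_0E_0\oplus\psi_1E_1$. Multiplying by $\chi$, which leaves $v_1$ unchanged, we obtain
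\[
v=I_0a_0+I_1a_1+r,\qquad a_k\in E_k,\quad\|a_0\|\lesssim\|v\|,\quad\|r\|\lesssim\rho^{-1/2}e .
\]
Apply $P_1I_1^*=Z_1^*+O(\eps^{1/2})$ and use Lemma \ref{Ik} to get $\|a_1\|\lesssim\|r\|+\eps^{1/2}\|v\|+\|Z_1^*v\|$. Since $I_0a$ is the point of $I_0E_0$ nearest to $v$, we have $\|v-I_0a\|\le\|a_1\|+\|r\|$.
\end{proof}

\section{Orbital stability of the bilayer manifold}\label{s5}

Call $(\Gamma_0,M_0)$ \emph{admissible} if $\Gamma_0$ is as in Section \ref{s2}, $|\sigma_0|\le K_0$, and \eqref{P} and \eqref{T} hold. We assume this throughout the section. The tubular neighborhoods of the manifold are
\[
\mathcal V_r(\cO)=\Big\{u\in H^2:\ \inf_{\bp\in\cO}\nin{u-\Phi_\bp}<r,\quad\int_\Omega(u-b_-)\,dx=\eps M_0\Big\}.
\]

\subsection{Decomposition of the solution}
As in \cite{CP}, the \emph{projected parameters} of $u$ are defined by $u-\Phi_\bp\perp\cZ_*^1$, that is,
\begin{equation}\label{con}
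Z_1^*(u-\Phi_\bp)=0 .
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{proj}
\textup{(a)} Suppose \eqref{con} holds with $\bp\in\cO_{3,\delta}$ and $\|u-\Phi_\bp\|\le\eps^2$. Then near $(u,\bp)$ equation \eqref{con} determines $\bp$ uniquely as a smooth function of $u\in L^2$, and its derivative at $u$ satisfies $\vel\lesssim\eps^{1/2}\|Z_1^*\dot u\|$.

\textup{(b)} Suppose $\nin{u_0-\Phi_{\bp^0}}<\eps^{5/2}$ with $\bp^0\in\cO_{1,\delta}$. Then $u_0$ has projected parameters $\bp\in\cO_{3/2,\delta}$ with $|\bp-\bp^0|+\nin{u_0-\Psi_\bp}\lesssim\eps^{5/2}$.
\end{lemma}

Equation \eqref{flow} has the form $\p_tu+\eps^4\Delta^2u=f(u)$, where $f:H^2\to L^2$ is Lipschitz on bounded sets. By \cite[Theorems 3.3.3, 3.3.4, 3.5.2]{Henry}, each $u_0\in H^2$ has a unique maximal solution. It is continuous in $H^2$; for $t>0$ it is $C^1$ in $H^2$ and takes values in $H^4$; and it continues as long as its $H^2$ norm stays bounded. It conserves mass.

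Let $u_0\in\mathcal V_{\eps^{5/2}}(\cO_{1,\delta})$. By Lemma \ref{proj}, $u(t)$ has continuous projected parameters $\bp(t)$ for small $t$. Put $v=u-\Psi_\bp$. In the next three lemmas we work on an interval $[0,t_1]$ on which $\bp(t)$ exists and
\begin{equation}\label{boot}
\bp(t)\in\cO_{2,\delta},\qquad M:=\sup_{[0,t_1]}\nin v\le\eps^{9/4}.
\end{equation}
From \eqref{PhiPsi}, \eqref{N} and Lemma \ref{proj}(b) we then have
\begin{equation}\label{basic}
\int_\Omega v\,dx=0,\qquad\|Z_1^*v\|+\nin{v(0)}\lesssim\eps^{5/2},\qquad\|N(v)\|\lesssim\eps^{7/2}.
\end{equation}

\begin{lemma}\label{speed}
We have $\vel\lesssim\eps^3$ and $\|\dot\Psi\|+\|\p_tv+\cL^2v\|\lesssim\eps^{5/2}$.
\end{lemma}
\begin{proof}
The function $\cL^21$ is a constant plus a symbol, and $v$ has mean zero. So $|\int\cL^2v\,dx|=|\langle v,\cL^21\rangle|\lesssim\eps^{1/2}\|v\|\le\eps^{11/4}$. By \eqref{lin}, \eqref{basic} and Lemma \ref{res}, it follows that $\|\p_tu+\cL^2v\|\lesssim\eps^{5/2}$. Then \eqref{ZL} gives $\|Z_1^*\p_tu\|\lesssim\eps^{5/2}$, and Lemma \ref{proj}(a) gives $\vel\lesssim\eps^3$. Lemma \ref{Phidot} and $\p_tv=\p_tu-\dot\Psi$ finish the proof.
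\end{proof}

\subsection{Energy estimate for $\cL v$}

\begin{lemma}\label{fast}
On $[0,t_1]$ we have $\|\cL v\|^2\lesssim\eps^{5/2}M$.
\end{lemma}
\begin{proof}
We may assume $M>0$. Let $X=\|\cL v\|^2$. Then
\[
\dot X=2\langle\p_tv,\cL^2v\rangle+2\langle W'''(\Psi)\dot\Psi v,\cL v\rangle .
\]
By \eqref{sob}, the last term is $\lesssim\|\dot\Psi\|\,\eps^{-1}M^2\lesssim\eps^6$. So Lemma \ref{speed} and Young's inequality give $\dot X\le-\|\cL^2v\|^2+C\eps^5$. Since $X=\langle\cL^2v,v\rangle\le M\|\cL^2v\|$, we obtain
\[
\dot X\le-X^2/M^2+C\eps^5 .
\]
Thus $X\le\max\{X(0),C^{1/2}\eps^{5/2}M\}$, and $X(0)\lesssim\nin{v(0)}^2\lesssim\eps^{5/2}M$.
\end{proof}

\subsection{Estimate of the pearling amplitude}
Let $a=P_0I_0^*v$ and $q=I_0a$.

\begin{lemma}\label{slow}
On $[0,t_1]$ we have $\|a\|^2\lesssim\eps^5+\sup_{[0,t_1]}\big(\|\cL v\|^2+\|v-q\|^2\big)$.
\end{lemma}
\begin{proof}
Since $q$ has mean zero, $\Pi_0$ drops out when \eqref{flow} is tested with $q$. Therefore
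\[
\frac12\frac{d}{dt}\|a\|^2=-\langle\cL^2v,q\rangle-\eps\langle Rv,q\rangle-\langle F(\Psi)+\dot\Psi+N(v),q\rangle+\langle v,\dot I_0a\rangle .
\]
The last two terms are $O(\eps^{7/2}\|a\|)$, by Lemma \ref{pearl}, \eqref{basic}, \eqref{inter} and $\vel\lesssim\eps^3$. Lemma \ref{pearl} also gives
\[
\langle Rv,q\rangle\ge\tfrac\mu2\|a\|^2-C\|v-q\|\|a\| .
\]
By duality, \eqref{inter} says that $P_0I_0^*\cL=D_0P_0I_0^*+O(\eps)$ in $L^2$ operator norm. Using this twice,
\begin{align*}
\langle\cL^2v,q\rangle&\ge\langle P_0I_0^*\cL v,D_0a\rangle-C\eps\|\cL v\|\|a\|\\
&\ge\|D_0a\|^2-C\eps\|v\|\|D_0a\|-C\eps\|\cL v\|\|a\|\\
&\ge-C\eps^2\|v\|^2-C\eps\|\cL v\|\|a\| .
\end{align*}
Here $\eps^2\|v\|^2\le\eps^6$ by \eqref{boot}. Young's inequality now yields
\[
\frac{d}{dt}\|a\|^2+\frac{\mu\eps}{2}\|a\|^2\le C\eps\big(\eps^5+\|\cL v\|^2+\|v-q\|^2\big).
\]
Integrate, using $\|a(0)\|\le\|v(0)\|\lesssim\eps^{5/2}$.
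\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
Fix $K_0,\ell_0,\tau,\mu>0$. There is a constant $C$, and for all sufficiently small $\delta,\rho>0$ there is $\eps_0>0$, such that the following holds for every admissible pair $(\Gamma_0,M_0)$ and every $\eps\in(0,\eps_0)$.

For each $u_0\in\mathcal V_{\eps^{5/2}}(\cO_{1,\delta})$ there is $T\in[(C\rho)^{-1},\infty]$ such that, on $[0,T)$, the solution of \eqref{flow} exists and has continuous projected parameters $\bp(t)\in\cO_{2,\delta}$. On this interval
\[
u=\Phi_\bp+v^\perp,\qquad v^\perp\perp\cZ_*^1,\qquad\int_\Omega v^\perp dx=0 .
\]
If $Q$ is the orthogonal projection of $v^\perp$ onto $\cZ_*^0$ and $w=v^\perp-Q$, then
\begin{equation}\label{est}
\nin{v^\perp}\le\nin Q+\nin w<C\rho^{-1}\eps^{5/2}.
\end{equation}
In particular $u(t)\in\mathcal V_{C\rho^{-1}\eps^{5/2}}(\cO_{2,\delta})$. If $T<\infty$, then the decomposition and \eqref{est} extend to $t=T$, and $\bp(T)\in\p\cO_{2,\delta}$. The same holds if $Q$ is instead the projection of $v^\perp$ onto $\cZ_*$.
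\end{thm}
\begin{proof}
Let $T$ be the supremum of the times $t_1$ such that $u$ and $\bp$ exist on $[0,t_1]$ and satisfy \eqref{boot}. Lemma \ref{proj} shows that $T>0$. Fix $t_1<T$. Since $\eps M^2\le\eps^{5/2}M$, Theorem \ref{coer}, \eqref{basic} and Lemma \ref{fast} give
\[
\|\cL v\|^2+\|v-q\|^2\lesssim\eps^5+\rho^{-1}\eps^{5/2}M .
\]
By Lemma \ref{slow}, $\|a\|^2$ obeys the same bound. As $\nin v\lesssim\|\cL v\|+\|v-q\|+\|a\|$, we conclude that
\[
M^2\lesssim\eps^5+\rho^{-1}\eps^{5/2}M,\qquad\text{so}\qquad M\lesssim\rho^{-1}\eps^{5/2}.
\]
By \eqref{PhiPsi}, $v^\perp$ satisfies this bound too. The last assertion of Lemma \ref{Zk} then gives \eqref{est} for either choice of $Q$.

Suppose $T<\infty$. Then $u$ is bounded in $H^2$ and $\dot\bp$ is bounded on $(0,T)$. So $u$ continues past $T$, the limit $\bp(T)$ exists, and Lemma \ref{proj}(a) continues $\bp$ past $T$. Since $\rho^{-1}\eps^{5/2}\ll\eps^{9/4}$, the second condition in \eqref{boot} persists beyond $T$. Hence $\bp(T)\in\p\cO_{2,\delta}$. By Lemmas \ref{speed} and \ref{var}, the two quantities defining $\cO_{n,\delta}$ change at rates $O(\eps^{1/2})$ and $O(\rho)$. As $\bp(0)\in\cO_{3/2,\delta}$, it follows that $T\gtrsim\rho^{-1}$.
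\end{proof}

\begin{remark}\label{remP}
The statement of \cite[Theorem 5.13]{CP} lists only the condition $\sigma_1^*S_1+\eta_d\lambda_0>0$, where $\sigma_1^*$ is the equilibrium bulk density. Its proof invokes \cite[Lemma 5.10]{CP}, which also assumes $|\sigma_0-\sigma_1^*|\lesssim\delta$. This restriction is announced in the introductions of \cite{CP,CP2}. The two assumptions together imply \eqref{P}, with $\mu$ independent of $\delta$. We do not need $\sigma_0$ to be near $\sigma_1^*$.

The spaces $\cZ_*^0$ and $\cZ_*^1$ are only approximately orthogonal, which is why we allow two choices of $Q$. The first is the one defined in \cite{CP} and has $Q\in\cZ_*^0$. The second makes $w\perp\cZ_*$ exact.
\end{remark}

\begin{remark}\label{remT}
In \cite[Remark 2.7 and Lemma 6.7]{CP} the normal components of the two translations are identified with $\Theta_1$ and $\Theta_2$. This is true for a circle, and it implies \eqref{T}. The determinant in \eqref{T} is in fact nonzero for every convex curve. For a unit vector $\mathbf e$, the function $\mathbf e\cdot\bn_0$ then has mean zero, and it is nonnegative on one arc and nonpositive on the complementary arc. So its integral against a combination of $\Theta_0,\Theta_1,\Theta_2$ with the same signs is positive.

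If the determinant vanishes, the projection lemma underlying the statement in \cite{CP} fails. Choose a unit vector $\mathbf e$ with $\mathbf e\cdot\bn_0\perp\Theta_1,\Theta_2$. At $\bp=0$ take the direction with $\dot\lambda=0$, $\dot\bb=\mathbf e$ and $\dot h=-P_1(\mathbf e\cdot\bn_0)$. Then $\vel\sim|\dot\bp|\sim1$, while $V=(1-P_1)(\mathbf e\cdot\bn_0)$ has norm $O(\rho^{-1/4}\eps)$. Lemma \ref{Phidot}, which does not use \eqref{T}, gives $\|\dot\Phi\|\lesssim\rho^{-1/4}\eps^{1/2}$. But \cite[Lemma 5.2]{CP}, applied to $\Phi_{t\dot\bp}$ as $t\to0$, would give $|\dot\bp|\lesssim\eps^{1/2}\|\dot\Phi\|$, a contradiction.

The defect lies only in the parameterization. Take $h=\sum_{j\ge1}p_j\Theta_j$ and $\bb=0$, and include $p_1,p_2$ in $\hat\bp$. The proof of Lemma \ref{var}(c) then needs no hypothesis, and nothing else changes. With this parameterization Theorem \ref{main} holds for every base curve, without \eqref{T}.
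\end{remark}

\section{Appendix}

\subsection{Variation of the interface}

\begin{proof}[Proof of Lemma \ref{var}]
Write $\dot{\bar\gamma}=\bar V\bn+\bar U\bar\gamma'$ and $U_0=\bar U(0)$. Differentiating $|\bar\gamma'|=A$ gives
\begin{equation}\label{Ubar}
\bar U'=\dot A/A+\lambda\kappa\bar V .
\end{equation}
Integrating over $\sI$, and then from $0$ to $y$, we get $|\dot A|+\|\bar U-U_0\|_\infty\lesssim\|\bar V\|$. From the definition of $\bar\gamma$,
\[
\dot{\bar\gamma}=\dot\xi\,(1-\kappa_0(\xi)h)\,\bt_0(\xi)+\dot h\,\bn_0(\xi).
\]
The $\bn_0$ component of this identity is $\dot h=\bar V\cos\alpha+\bar Uh'$. Hence
\begin{equation}\label{zeta}
\zeta:=\dot h-U_0h'=\bar V\cos\alpha+(\bar U-U_0)h',\qquad\|\zeta-\bar V\|\lesssim\delta\|\bar V\| .
\end{equation}
The span of $\Theta_3,\dots,\Theta_{N_1-1}$ is closed under differentiation, so it contains $\zeta$. Since $\dot\xi(0)=0$, the $\bt_0$ component at $y=0$ gives $AU_0=\bar V(0)\tan\alpha(0)$. Therefore
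\[
|U_0|\lesssim|\zeta(0)|\lesssim N_1^{1/2}\|\zeta\|\lesssim\eps^{-1/2}\|\zeta\| .
\]
Define
\[
\vel=\|\zeta\|+|\dot\lambda|+|\dot\bb| .
\]
Subtracting $U_0h'$ in \eqref{zeta} removes the sliding of the origin of arc length, which can be large but does not move the curve.

(a) From $1+p_0=\lambda A$ we get $|\dot p_0|\lesssim\vel$. Differentiating \eqref{Ubar} and \eqref{zeta} alternately shows, by induction on $i\le m+2$, that $(\eps\p_y)^i\bar V$ and $(\eps\p_y)^i(\bar U-U_0)$ have $L^2$ norm $O(\|\zeta\|)$. Moreover
\[
V=\lambda\bar V+(\dot\lambda\bar\gamma+\dot\bb)\cdot\bn,\qquad U=\bar U+(1+p_0)^{-2}(\dot\lambda\bar\gamma+\dot\bb)\cdot\gamma' .
\]
This gives the $L^2$ bounds. The uniform bounds follow from the bound on $U_0$ and from $\|f\|_\infty\lesssim\eps^{-1/2}(\|f\|+\|\eps f'\|)$.

(b) We have $\dot h=\zeta+U_0h'$, which gives the bound on $|\dot\bp|$ and shows that $|\cdot|_*$ is a norm. Let $\beta=\beta_{N_1-1}\lesssim\rho^{1/4}/\eps$. Since $\|\hat\bp\|_{\bV_2}\le3$,
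\[
\|\dot{\hat\bp}\|_{\bV_2}\lesssim\beta^{5/2}\|\zeta\|+\beta|U_0|,\qquad\|\dot{\hat\bp}\|_{\bV_4^2}\lesssim\beta^4\|\zeta\|+\beta^3|U_0| .
\]
These give the other two bounds once $\eps^{1/2}\le\rho$.

(c) Let $V_0=\zeta+(\dot\lambda\gamma_0+\dot\bb)\cdot\bn_0$. Since $\lambda-1$, $\bar\gamma-\gamma_0$ and $\bn-\bn_0$ are $O(\delta)$, \eqref{zeta} gives $\|V-V_0\|\lesssim\delta\vel$. Now $\int\bn_0\,dy=0$, and $\int\gamma_0\cdot\bn_0\,dy$ is twice the area enclosed by $\Gamma_0$. So testing $V_0$ with $\Theta_0$ bounds $|\dot\lambda|$ by $C\|P_1V_0\|$. Testing with $\Theta_1,\Theta_2$ and using \eqref{T} then bounds $|\dot\bb|$, and $\zeta=P_1\zeta$ is bounded in turn. Thus $\vel\lesssim\|P_1V_0\|\lesssim\|P_1V\|+\delta\vel$, and the last term is absorbed for small $\delta$.
\end{proof}

\subsection{The projection}

\begin{proof}[Proof of Lemma \ref{proj}]
(a) By Lemmas \ref{Phidot} and \ref{Zk}, the derivative of the left side of \eqref{con} in the direction $\dot\bp$ is
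\[
-Z_1^*\dot\Phi+\dot Z_1^*(u-\Phi_\bp)=c\,\eps^{-1/2}P_1V+O(\vel),\qquad c\sim1 .
\]
By Lemma \ref{var}(c), its norm is $\gtrsim\eps^{-1/2}\vel$. Since $\dim E_1=N_1$, this derivative is invertible, and the implicit function theorem applies.

(b) Let $v^0=u_0-\Phi_{\bp^0}$, and consider the path $u^\theta=\Phi_{\bp^0}+\theta v^0$ for $0\le\theta\le1$. At $\theta=0$, \eqref{con} is solved by $\bp^0$. By (a), this solution continues while $\bp\in\cO_{2,\delta}$ and $\|u^\theta-\Phi_\bp\|\le\eps^2$, with $\vel\lesssim\eps^{1/2}\|v^0\|\le\eps^3$. Lemma \ref{Phidot} and \eqref{PhiPsi} then give
\[
\nin{u^\theta-\Psi_\bp}+\nin{u^\theta-\Phi_\bp}\lesssim\eps^{5/2}.
\]
By Lemma \ref{var}, $|\bp-\bp^0|\lesssim\eps^{5/2}$, and the two quantities defining $\cO_{n,\delta}$ change by $O(\eps^{1/2})$ and $O(\rho)$. For small $\rho$ and $\eps$ the parameters therefore stay in $\cO_{3/2,\delta}$, neither restriction is reached, and the solution continues to $\theta=1$.
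\end{proof}

\end{document}
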